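\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\EI}{EI}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sd}{sd}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{\Large\bfseries Adaptive empirical Bayesian optimisation\\ by expected improvement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Efficient global optimisation evaluates an unknown function where the expected improvement under a Gaussian process prior is largest, and refits the prior by maximum likelihood after every evaluation.
Existing convergence proofs freeze the prior or alter the algorithm, and refitting is known to destroy convergence for some functions.
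We show that the unaltered algorithm converges almost surely when the objective is a Mat\'ern sample path and the smoothness is fitted together with the scale and the length scales.
This holds in every dimension and for every smoothness.
The design fills the domain at a polynomial rate, and the estimated smoothness is consistent.
If the maximiser is an interior point, the error after $n$ evaluations is eventually at most $\exp(-n^c)$, for some $c>0$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider the problem of maximising a continuous function $f$ on $D=[0,1]^d$ from $n$ exact evaluations
\begin{equation}\label{eq:model}
y_i=f(x_i),\quad i=1,\dots,n.
\end{equation}
The first $n_0\ge1$ points are fixed and distinct, and each later point may depend on the values seen so far.
We take $f$ to be a sample path of a centred Mat\'ern process whose scale, length scales and smoothness are all unknown.
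With $M_n=\max_{i\le n}y_i$, the quantity of interest is the error $r_n=\max_Df-M_n$.

We study the expected improvement criterion of \citet{Mockus}, which places $x_{n+1}$ at a maximiser of the posterior expectation of $\{f(x)-M_n\}_+$.
In the form made popular by \citet{Jones}, known as efficient global optimisation, the parameters of the prior are re-estimated by maximum likelihood at every step.
The estimates then determine the design, and the design determines the estimates.
It is conceivable that a wrong estimate keeps the algorithm away from the very observations that would correct it.

For a fixed prior much is known.
Convergence was proved by \citet{Locatelli} for Brownian motion, by \citet{Vazquez} for a class that includes the Mat\'ern priors, and by \citet{Bect} for all continuous Gaussian processes.
For $f$ in the reproducing kernel Hilbert space of a Mat\'ern prior with smoothness $\nu$, \citet{Bull} obtained the rate $n^{-\min(\nu,1)/d}$ up to logarithms.
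\citet{WangJ} bound the cumulative regret of a version with a nugget.
Rates faster than any power are known for the Gaussian kernel and univariate analytic functions \citep{Yarotsky}, and for a branch and bound method with a known smooth prior \citep{Freitas}.

With estimated parameters the picture is different.
\citet{Locatelli} and \citet{Bull} gave functions whose maximum the algorithm fails to find.
Guarantees have been recovered by changing the procedure.
\citet{Bull} multiplies the estimated scale by $n$.
With noisy data, \citet{WangZ} and \citet{Berkenkamp} shrink the length scales over time, and \citet{Ha} add random design points.
Recently, \citet{WangH} analysed the upper confidence bound rule with estimated variance and length scale, for known smoothness and known positive noise variance.

The question we answer is whether the unaltered algorithm converges, and how fast, when $f$ comes from the family of priors that is being fitted.
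To our knowledge this has been open.
We start from the idea of \citet{Serra} that the order of a smoothness penalty should be selected from the marginal likelihood jointly with its scale; see also \citet{Stein}.
They used it to obtain adaptive credible sets in regression on a fixed grid.
Likelihood estimates of the Mat\'ern smoothness have since been studied by \citet{Karvonen}, \citet{Korte}, \citet{Petit} and \citet{Simas}, but not for designs generated by the estimates themselves.
For us the point of fitting the order is that the fitted prior explains the data at least as well as the true one.
The data then look like a typical sample from the fitted prior, and we show that this forces the algorithm to explore.

Section~\ref{sec:method} defines the procedure.
Section~\ref{sec:asymptotics} describes the asymptotic behaviour of the design and of the estimates, and Section~\ref{sec:rate} gives the rate of convergence.
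Section~\ref{sec:comparison} compares the results with those for a fixed order, and Section~\ref{sec:conclusions} concludes.
All proofs are collected in Section~\ref{sec:proofs}.

\section{Empirical Bayesian expected improvement}\label{sec:method}

Let $\cT=[\nu_-,\nu_+]\times\mathcal B$, where $0<\nu_-\le\nu_+<\infty$ and $\mathcal B$ is a compact set of symmetric positive definite $d\times d$ matrices.
For $\tau>0$, $\vartheta=(\nu,B)\in\cT$ and $\theta=(\tau,\vartheta)$, the Mat\'ern covariance is
\begin{equation}\label{eq:kernel}
k_\theta(x,x')=\tau\int_{\RR^d}e^{i\omega^T(x-x')}S_\vartheta(\omega)\,d\omega,
\qquad S_\vartheta(\omega)=(1+\omega^TB\omega)^{-\nu-d/2}.
\end{equation}
The matrix $B$ holds the length scales.
Under $\PP_\theta$, $f$ is the continuous centred Gaussian process on $\RR^d$ with covariance $k_\theta$.
The true parameter $\theta_0=(\tau_0,\nu_0,B_0)$ is an arbitrary point of $(0,\infty)\times\cT$.

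Write $\bm y=(y_1,\dots,y_n)^T$ and $\cF_n=\sigma(\bm y)$.
Let $\bm R_\vartheta$ be the matrix with entries $k_{(1,\vartheta)}(x_i,x_j)$, and $\bm k_\vartheta(x)$ the vector with entries $k_{(1,\vartheta)}(x,x_i)$.
Each design point is a function of the earlier values.
Conditioning on one value at a time therefore shows that the posterior and the likelihood have the same form as for a fixed design.
The posterior $\Pi_{n,\theta}=\PP_\theta(f\in\cdot\mid\cF_n)$ is Gaussian with mean and variance
\[
\mu_{n,\vartheta}(x)=\bm k_\vartheta(x)^T\bm R_\vartheta^{-1}\bm y,\qquad
s_{n,\theta}^2(x)=k_\theta(x,x)-\tau\,\bm k_\vartheta(x)^T\bm R_\vartheta^{-1}\bm k_\vartheta(x).
\]
The mean is the interpolating spline for a Sobolev penalty of order $\nu+d/2$.
Up to a constant, the logarithm of the density of $\bm y$ under $\PP_\theta$ is
\[
\ell_n(\theta)=-\frac n2\log\tau-\frac12\log\det\bm R_\vartheta-\frac1{2\tau}\bm y^T\bm R_\vartheta^{-1}\bm y .
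\]
The empirical Bayes estimate $\hat\theta_n=(\hat\tau_n,\hat\vartheta_n)$, with $\hat\vartheta_n=(\hat\nu_n,\hat B_n)$, is given by
\begin{equation}\label{eq:mle}
\hat\vartheta_n\in\mathop{\rm argmax}_{\vartheta\in\cT}\Big\{-\frac n2\log(\bm y^T\bm R_\vartheta^{-1}\bm y)-\frac12\log\det\bm R_\vartheta\Big\},
\qquad \hat\tau_n=\frac1n\bm y^T\bm R_{\hat\vartheta_n}^{-1}\bm y.
\end{equation}
No bound is imposed on the scale.

Let $\hat\mu_n$ and $\hat s_n$ be the posterior mean and standard deviation at $\hat\theta_n$.
For $n\ge n_0$ the next point is
\begin{equation}\label{eq:EI}
x_{n+1}\in\mathop{\rm argmax}_{x\in D}\EI_n(x),\qquad
\EI_n(x)=\int\{\hat\mu_n(x)+z\hat s_n(x)-M_n\}_+\,d\Phi(z),
\end{equation}
where $\Phi$ is the standard Gaussian distribution function.
Almost surely $\hat\tau_n>0$, so $\EI_n$ vanishes exactly at the design points and no point is repeated.

Neither maximisation has to be exact.
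We only assume that $\hat\vartheta_n$ and $x_{n+1}$ are measurable functions of $\bm y$, that $\hat\vartheta_n$ comes within $1$ of the maximum in~\eqref{eq:mle}, and that $\EI_n(x_{n+1})\ge\max_D\EI_n/2$.

\section{Asymptotics of the design and of the estimates}\label{sec:asymptotics}

In the three theorems below, $c$ and $C$ are positive constants that depend only on $d$ and $\cT$.

\subsection{The design}

Let $\delta_n=\max_{x\in D}\min_{i\le n}|x-x_i|$ be the fill distance of the design.

\begin{theorem}\label{th:design}
Let the design be generated by~\eqref{eq:mle} and~\eqref{eq:EI}.
Then, $\PP_{\theta_0}$-almost surely, for all large $n$,
\[
\delta_n\le n^{-c}\qquad\text{and}\qquad r_n\le n^{-c}.
\]
\end{theorem}

The proof is in Section~\ref{sec:proof1}.
It does not use consistency of $\hat\theta_n$, which is deduced afterwards, and it has three ingredients.

First, $\ell_n(\hat\theta_n)\ge\ell_n(\theta_0)-1$.
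By a change of measure, the data have any given property that is very probable under the fitted prior.

Second, the points at which a Mat\'ern path is nearly maximal lie in a few small cubes.
If the fitted posterior expects little improvement, it therefore regards only a few small cubes as worth sampling, and these are soon exhausted.

Third, the algorithm might still be kept busy by a long run of improvements, each of which surprises the current estimate and is explained in hindsight by the later ones.
Predictions depend analytically on $\vartheta$, and this limits the length of such a run.

Together these facts show that $\max_D\EI_n$ falls below $\hat\tau_n^{1/2}e^{-L}$ within a number of steps that is polynomial in $L$.
So small an expected improvement is only possible if the design has no large gaps.

\subsection{Empirical Bayes estimates for $\nu$ and $\tau$}

Once the design is known to be dense, the data determine the increments of $f$ over short distances, and these identify the smoothness.
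Section~\ref{sec:proof2} contains the proof of the next result.

\begin{theorem}\label{th:estimates}
In the setting of Theorem~\ref{th:design}, $\PP_{\theta_0}$-almost surely, for all large $n$,
\[
|\hat\nu_n-\nu_0|\le n^{-c}\qquad\text{and}\qquad C^{-1}\le\hat\tau_n/\tau_0\le C.
\]
\end{theorem}

\section{Rate of convergence}\label{sec:rate}

The bound on $r_n$ in Theorem~\ref{th:design} uses only the fill distance, and a uniform grid also gives a polynomial rate.
The purpose of a sequential design is to do much better.
The maximiser $x^*$ of $f$ on $D$ is almost surely unique, because $f$ is a continuous Gaussian process whose increments have positive variance \citep[Lemma~2.6]{Kim}.

\begin{theorem}\label{th:rate}
In the setting of Theorem~\ref{th:design}, $\PP_{\theta_0}$-almost surely on the event that $x^*$ is an interior point of $D$, for all large $n$,
\[
r_n\le\exp(-n^c).
\]
\end{theorem}

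The proof, in Section~\ref{sec:proof3}, distinguishes two cases.
For $\nu_0\le2$, a small expected improvement forces the design to be dense around $x^*$ at every scale in a long range.
For $\nu_0>2$, it forces the gradient of $f$ at the best design point to be exponentially small.
The algorithm does not need to know which case it is in.

\section{Comparison with priors of fixed order}\label{sec:comparison}

If $\vartheta$ is fixed and $f$ lies in the corresponding reproducing kernel Hilbert space, then $\bm y^T\bm R_\vartheta^{-1}\bm y$ is bounded by the squared norm of $f$.
Hence $\hat\tau_n=O(1/n)$, and the fitted posterior becomes confident about regions that it has never visited.
This collapse drives the counterexample of \citet{Bull}, and multiplying the estimate by $n$ undoes it.
The same collapse occurs for almost every Mat\'ern path if the order is fixed too low, namely if $\nu+d/2<\nu_0$.
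By Theorem~\ref{th:estimates} it does not occur when the order is fitted, and no correction is needed.
There is no conflict with the counterexample, since our results allow a null set of functions.

The rates are also of a different kind.
The bounds of \citet{Bull} are polynomial and hold uniformly over a ball of functions.
Theorem~\ref{th:rate} concerns typical paths and is faster than every power of $n$.
We are not aware of an earlier bound of this type for expected improvement with a Mat\'ern prior, even when $\cT$ is a single point.

\section{Conclusions}\label{sec:conclusions}

Selecting the order of the prior by marginal likelihood, together with its scale, makes expected improvement a convergent and adaptive method over the Mat\'ern family.
It needs no forced exploration and no inflation of the posterior variance.

The results have limits.
We have not determined the best exponent in Theorem~\ref{th:rate}, and the one given by the proof is small.
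For a maximiser on the boundary we prove only the polynomial rate of Theorem~\ref{th:design}.
The prior mean is taken to be zero, and the true covariance must belong to the fitted family.

\section{Technical results and proofs}\label{sec:proofs}

\subsection{Notation}

Distances between points and between parameters are measured in the maximum norm.
The parameter $\vartheta$ has $p=1+d(d+1)/2$ coordinates.
Unless stated otherwise, $c$, $C$ and the constants in $\lesssim$ and $\asymp$ depend only on $d$ and $\cT$.
A random variable $W$ is \emph{sub-Gaussian} if $\PP(|W|>z)\le Ce^{-cz^2}$ for all $z>0$.

Put $b=\min(\nu_-,1)/3$ and fix an integer $m\ge\nu_++d/2+1$.
Let $\cP$ be the space of polynomials of degree at most $m$ in each variable.
For a cube $Q$, let $I_Q$ be Lagrange interpolation in $\cP$ at the equispaced grid of $Q$, and let $\dist_Q(g)=\inf_{P\in\cP}\sup_Q|g-P|$.
With $\|\cdot\|_{C^b}$ the H\"older norm on $D$, define
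\[
\|g\|_\nu=\|g\|_{C^b}+\sup_{Q}\frac{\dist_Q(g)}{h^\nu\log(e/h)}
+\sup_{x\pm v\in D}\frac{|g(x+v)+g(x-v)-2g(x)|}{|v|^{\min(\nu,2)}\log(e/|v|)},
\]
where $Q$ ranges over the cubes in $D$ and $h$ is the side of $Q$.
A \emph{cell} is a closed dyadic subcube of $D$.
For $u>0$, let $h_\theta(u)$ be the largest $h\in\{1,1/2,1/4,\dots\}$ with $\tau^{1/2}h^\nu\le u$.
Note that $h_\theta(Ku)\le2K^{1/\nu}h_\theta(u)$ for $K\ge1$.

The proofs are indexed by an integer $L\to\infty$.
We put $N=L^A$, where the integer $A\ge2$ is chosen at the end of Section~\ref{sec:count}.
Inequalities are claimed for large $L$.
How large may depend on $A$, but the constants do not, because $\log N=o(L)$.
An event is \emph{overwhelming} under $\PP_\theta$ if its complement has probability $O(L^{-K})$ for every $K$, uniformly in $\theta$ and in $n\le N$.
A subset of $D$ is \emph{separated} if it has at most $N+1$ points, at mutual distances at least $\rho=e^{-3L/b}$.

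\subsection{Auxiliary lemmas}

The first lemma concerns the prior.
It is stated for $\tau=1$ and extends to every $\tau$ by scaling.
For Brownian motion, near-maximal points were counted by \citet{Grill}.

\begin{lemma}\label{lem:prior}
Let $\theta=(1,\vartheta)$ with $\vartheta\in\cT$. Under $\PP_\theta$ the following hold.
\begin{enumerate}
\item[(i)] We have $\sd\{f(x)-f(x')\}\lesssim|x-x'|^{2b}$.
If $z_1$ is at distance at least $h\in(0,1]$ from $z_2,\dots,z_k$, then $\sd\{\sum_iw_if(z_i)\}\gtrsim|w_1|h^\nu$.
\item[(ii)] For a cube $Q$ of side $h\le1$, $h^{-\nu}\sup_Q|f-I_Qf|$ is sub-Gaussian. So is $\|f\|_\nu$.
\item[(iii)] It is overwhelming that, for all $u\ge e^{-2L}$, the set $\{x\in D:f(x)\ge\max_Df-u\}$ is covered by $L^C$ cells of side $h_\theta(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|\cdot\|_H$ be the norm of the reproducing kernel Hilbert space of $k_\theta$.
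For $h\le1$ we have $1/S_\vartheta(\omega)\lesssim h^{-2\nu-d}(1+|h\omega|^{2m})$.
Hence, if $\phi$ is a fixed smooth compactly supported function and the functions $\phi_j=\phi\{(\cdot-z_j)/h\}$ have disjoint supports, Plancherel's identity gives
\begin{equation}\label{eq:bumps}
\Big\|\sum_ja_j\phi_j\Big\|_H^2\lesssim h^{-2\nu}\sum_ja_j^2 .
\end{equation}

(i) The first bound follows from $|e^{it}-1|\lesssim|t|^{2b}$ and $4b<2\nu_-$.
For the second, take $\phi_1$ equal to $1$ at $z_1$ and to $0$ at the other points.
Then $|w_1|=|\sum_iw_i\phi_1(z_i)|\le\|\phi_1\|_H\sd\{\sum_iw_if(z_i)\}$.

(ii) Write $Q=z+hD$ and $W(t)=h^{-\nu}(f-I_Qf)(z+ht)$, so that $W(0)=0$.
Let $\psi_\xi$ be the error of interpolating $t\mapsto e^{i\xi^Tt}$ by $I_D$.
Its $C^{2b}$ norm is at most $C\min(|\xi|^{m+1},|\xi|^{2b})$, so that
\[
\EE\{W(t)-W(t')\}^2\lesssim\int|\psi_\xi(t)-\psi_\xi(t')|^2|\xi|^{-2\nu-d}\,d\xi\lesssim|t-t'|^{4b}.
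\]
Dudley's bound and the Borell inequality \citep[Chapters~1 and~2]{Adler} give the first claim.
By (i) they also show that the $C^b$ norm of $f$ on a fixed cube is sub-Gaussian.

Each cube in $D$ of side at most $2^{-j-1}$ lies in one of $O(2^{jd})$ fixed cubes of side $2^{-j}$.
A union bound over these cubes and over $j$ handles the second term of $\|f\|_\nu$.
For the third term let $|v|\asymp2^{-j}$, $j\ge1$.
By~\eqref{eq:kernel}, the second difference has standard deviation at most $Cj^{1/2}2^{-j\min(\nu,2)}$.
Rounding $x$ and $v$ to a grid of mesh $2^{-2j/b}$ changes it by at most $C2^{-2j}$ times the H\"older norm.
The grid has $e^{Cj}$ points, so a union bound costs one more factor $j^{1/2}$.

(iii) Fix a dyadic $h\in[e^{-CL},1]$.
Split the cells of side $h$ into $3^d$ families, such that the tripled cells within a family have disjoint interiors.
In one family, let $\phi_j$ be a bump that equals $1$ on the $j$th cell and is supported inside its triple.
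By~\eqref{eq:bumps}, the kernel $k_\theta-t^2\sum_j\phi_j\otimes\phi_j$ is positive semi-definite for $t=ch^\nu$.
We may thus write $f=f'+t\sum_j\zeta_j\phi_j$, with $\zeta_j$ independent standard Gaussian variables, independent of $f'$.
Given $f'$, the maxima $Y_j$ of $f$ over the cells of the family are independent and Gaussian with variance $t^2$.

Suppose the family has more than $L$ cells, and choose $v$ with $\sum_j\PP(Y_j\ge v\mid f')=L$.
Then $\PP(\max_jY_j<v\mid f')\le e^{-L}$.
For all real $z$ we have $1-\Phi(z-1/L)\le C\{1-\Phi(z)\}+e^{-L^2/4}$, and there are at most $e^{CL}$ cells.
Therefore $\sum_j\PP(Y_j\ge v-t/L\mid f')\lesssim L$.
By Chernoff's bound, at most $CL$ of the $Y_j$ reach $v-t/L$, except with probability $e^{-L}$.

It is thus overwhelming that $\{f\ge\max_Df-ch^\nu/L\}$ meets at most $CL$ cells of side $h$, for all these $h$.
Given $u$, take the smallest such $h$ with $ch^\nu/L\ge u$ and subdivide the cells.
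If there is none, then $u>c/L$ and $D$ itself consists of $L^C$ cells of side $h_\theta(u)$.
\end{proof}

\begin{lemma}\label{lem:posterior}
Let $\theta\in(0,\infty)\times\cT$.
\begin{enumerate}
\item[(i)] It is overwhelming under $\PP_\theta$ that, for all $0\le n\le N$, $\|\mu_{n,\vartheta}\|_\nu\le\tau^{1/2}\log L$ and
\begin{equation}\label{eq:band}
|f-\mu_{n,\vartheta}|\le Ls_{n,\theta}+\tau^{1/2}\exp(-L^{3/2})\quad\text{on }D.
\end{equation}
\item[(ii)] Let $E$ be a subset of a cell of side $h$.
If $s_{n,\theta}\le a$ on $E$ and $\tau^{1/2}h^\nu\le a$, then $\sup_E|g-\mu_{n,\vartheta}|/a$ is sub-Gaussian for $g\sim\Pi_{n,\theta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\|\mu_{n,\vartheta}\|_\nu\le\EE_\theta(\|f\|_\nu\mid\cF_n)$.
By Lemma~\ref{lem:prior}(ii) and Jensen's inequality, the right side is $\tau^{1/2}$ times a sub-Gaussian variable.
This gives the first bound.
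On a grid of mesh $\exp(-L^{7/4})$, the inequality $|f-\mu_{n,\vartheta}|\le Ls_{n,\theta}$ holds for all $n\le N$, except with probability $CN\exp(dL^{7/4}-L^2/2)$.
The functions $f$, $\mu_{n,\vartheta}$ and $s_{n,\theta}$ overwhelmingly have $C^b$ norm at most $\tau^{1/2}\log L$, and~\eqref{eq:band} follows.

(ii) Let $Q$ be the cell and $W=g-\mu_{n,\vartheta}$.
The covariance of $W$ is dominated by $k_\theta$.
By Anderson's inequality and Lemma~\ref{lem:prior}(ii), $\sup_Q|W-I_QW|/a$ is sub-Gaussian.
In particular $\sd\{I_QW(x)\}\lesssim a$ for $x\in E$.
The variables $I_QW(x)$ are linear forms in one standard Gaussian vector $\zeta$ of dimension at most $\dim\cP$.
Hence $\sup_E|I_QW|\lesssim a|\zeta|$.
\end{proof}

Lemma~\ref{lem:prior}(i) and the Cauchy--Schwarz inequality give, for $i\le n$ and $x\in D$,
\begin{equation}\label{eq:near}
s_{n,\theta}(x)\lesssim\tau^{1/2}|x-x_i|^b,\qquad
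|\mu_{n,\vartheta}(x)-y_i|\lesssim(\bm y^T\bm R_\vartheta^{-1}\bm y)^{1/2}|x-x_i|^b .
\end{equation}
We use this for points within $\rho$ of the design.
The next lemma deals with the other points.

\begin{lemma}\label{lem:analytic}
Let $\vartheta\in\cT$, and let $\bm K_\vartheta$ be the matrix of $k_{(1,\vartheta)}$ on a separated set.
\begin{enumerate}
\item[(i)] We have $\|\bm K_\vartheta^{-1}\|\le e^{CL}$.
The map $\vartheta'\mapsto\bm K_{\vartheta'}$ is holomorphic on the complex polydisc $|\vartheta'-\vartheta|\le1/L$, and there
\[
\|\bm K_\vartheta^{-1/2}(\bm K_{\vartheta'}-\bm K_\vartheta)\bm K_\vartheta^{-1/2}\|\lesssim L|\vartheta'-\vartheta|.
\]
\item[(ii)] For all $\vartheta'\in\cT$, $\bm K_{\vartheta'}\le Ce^{CL|\nu'-\nu|}\bm K_\vartheta$.
\item[(iii)] Let $x_1,\dots,x_n,x$ be separated, and let $\vartheta'\in\cT$ with $|\vartheta'-\vartheta|\le L^{-2}$.
With $\kappa=L|\vartheta'-\vartheta|$ and $s=s_{n,(1,\vartheta)}(x)$,
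\[
|s_{n,(1,\vartheta')}(x)-s|\lesssim\kappa s,\qquad
|\mu_{n,\vartheta'}(x)-\mu_{n,\vartheta}(x)|\lesssim\kappa s\,(\bm y^T\bm R_\vartheta^{-1}\bm y)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a vector $w$ indexed by the points $z_j$ of the set, write $\hat w(\omega)=\sum_jw_je^{-i\omega^Tz_j}$ and $\|w\|_\vartheta^2=w^*\bm K_\vartheta w=\int|\hat w|^2S_\vartheta$.
By Lemma~\ref{lem:prior}(i), $\sum_j|w_j|\le e^{CL}\|w\|_\vartheta$.
This bounds $\|\bm K_\vartheta^{-1}\|$.
It also shows that, for $\Omega=e^{C'L}$ with $C'$ large,
\begin{equation}\label{eq:tail}
\int_{|\omega|>\Omega}|\hat w(\omega)|^2|\omega|^{-d-\nu_-}\,d\omega\le\|w\|_\vartheta^2 .
\end{equation}
On the polydisc, $1+\omega^TB'\omega$ has positive real part, so $S_{\vartheta'}(\omega)$ is holomorphic, and
$|\log S_{\vartheta'}-\log S_\vartheta|\lesssim|\vartheta'-\vartheta|\log(2+|\omega|)$.
Thus $|S_{\vartheta'}-S_\vartheta|$ is at most $CL|\vartheta'-\vartheta|S_\vartheta$ for $|\omega|\le\Omega$, and at most $C|\vartheta'-\vartheta||\omega|^{-d-\nu_-}$ for $|\omega|>\Omega$.
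Now (i) follows from~\eqref{eq:tail} and the Cauchy--Schwarz inequality.
For (ii) use the same split, with $S_{\vartheta'}\lesssim\Omega^{2|\nu'-\nu|}S_\vartheta$ on $|\omega|\le\Omega$.

In (iii), $s$ is the minimum of $\|w\|_\vartheta$ over real vectors whose coordinate at $x$ is $1$.
The first bound therefore follows from (i).
Let $w$ and $w'$ be the minimisers for $\vartheta$ and $\vartheta'$.
The vector $w-w'$ vanishes at $x$, so it is $\bm K_\vartheta$-orthogonal to $w$ and $\bm K_{\vartheta'}$-orthogonal to $w'$.
Hence
\[
\|w-w'\|_\vartheta^2=w'^T(\bm K_{\vartheta'}-\bm K_\vartheta)(w-w')\lesssim\kappa s\|w-w'\|_\vartheta .
\]
The difference of the means is $\sum_{i\le n}(w_i-w_i')y_i$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

The last lemma limits how often an analytic family can be wrong in advance and right in hindsight.
It combines the determinant argument for the eluder dimension \citep{Russo} with the device of taking high powers, as in \citet{Alon}.

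\begin{lemma}\label{lem:eluder}
Let $k\le2^L$.
Let $F_1,\dots,F_k$ be holomorphic and bounded by $e^{CL}$ on the polydisc $|\vartheta-\vartheta^\circ|\le L^{-3/2}$, where $\vartheta^\circ\in\RR^p$, and real on $\RR^p$.
Let $\vartheta^1,\dots,\vartheta^k\in\RR^p$ be within $L^{-2}$ of $\vartheta^\circ$.
Suppose that, for each $i$,
\[
|F_i(\vartheta^i)|\ge2,\qquad |F_j(\vartheta^i)|\le1\quad\text{for all but at most $L$ indices }j<i.
\]
Then $k<L^{2p+4}$.
\end{lemma}

\begin{proof}
Keep the last index, discard its exceptional predecessors, and repeat with the last remaining earlier index.
This leaves $k'\ge k/(L+1)$ indices without exceptions, which we renumber.

Expand $F_j^L$ in powers of $L^{3/2}(\vartheta-\vartheta^\circ)$, and retain the $J=L^{2p}$ monomials of degree less than $L^2$ in each variable.
By Cauchy's estimates the coefficients are at most $e^{CL^2}$.
The truncation error at each $\vartheta^i$ is at most $Ce^{CL^2}L^{-L^2/2}\le1$.
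Let $a_j\in\RR^J$ be the coefficient vector and $\varphi_i\in\RR^J$ the vector of monomials at $\vartheta^i$.
Then $\varphi_i^T\varphi_i\le4$, $|a_j^T\varphi_i|\le2$ for $j<i$, and $|a_i^T\varphi_i|\ge2^L-1$.

With $V_i=I+\sum_{j<i}a_ja_j^T$ we get $\varphi_i^TV_i\varphi_i\le4k'$.
By the Cauchy--Schwarz inequality, $a_i^TV_i^{-1}a_i\ge(2^L-1)^2/(4k')\ge1$, so that $\det V_{i+1}\ge2\det V_i$.
Since $\det V_{k'+1}\le e^{CL^2J}$, we conclude that $k'\lesssim L^{2p+2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:design}}\label{sec:proof1}

Define
\[
e_n=\max\Big(\max_D\EI_n,\ \hat\tau_n^{1/2}e^{-L}\Big),\qquad
T=\min\Big(N,\ \inf\{n\ge n_0:e_n=\hat\tau_n^{1/2}e^{-L}\}\Big).
\]
The main task is to show that $T<N$.
We say that a statement holds \emph{eventually} if, $\PP_{\theta_0}$-almost surely, it holds for all large $L$, simultaneously for the indices $n_0\le n\le T$ that it involves.

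\subsubsection{Rounding the estimate}

For $n_0\le n<T$,
\begin{equation}\label{eq:trivial}
\tfrac12\hat\tau_n^{1/2}e^{-L}\le\tfrac12e_n\le\EI_n(x_{n+1})\le\hat s_n(x_{n+1})+\{\hat\mu_n(x_{n+1})-M_n\}_+ .
\end{equation}
By~\eqref{eq:near} and~\eqref{eq:mle}, the right side is at most $C(N\hat\tau_n)^{1/2}\min_{i\le n}|x_{n+1}-x_i|^b$.
So $x_1,\dots,x_T$ are separated, whatever the data.
Hence $cy_1^2/N\le\hat\tau_n\le e^{CL}\max_Df^2$, and eventually $|\log\hat\tau_n|\lesssim L$.

Let $\Theta_L$ be a net of mesh $N^{-2}$, in the coordinates $(\log\tau,\vartheta)$, of the set $\{|\log\tau|\le L^2,\ \vartheta\in\cT\}$.
Its size is polynomial in $N$.
Let $\theta_n=(\tau_n,\vartheta_n)$ be a point of $\Theta_L$ nearest to $\hat\theta_n$, with smoothness $\nu_n$.
We write $\mu_n$, $s_n$, $\Pi_n$ and $h_n(u)$ for $\mu_{n,\vartheta_n}$, $s_{n,\theta_n}$, $\Pi_{n,\theta_n}$ and $h_{\theta_n}(u)$.

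By Lemma~\ref{lem:analytic}(i), the covariance matrices of $\bm y$ at $\theta_n$ and at $\hat\theta_n$ eventually agree up to factors $1+O(LN^{-2})$.
At $\hat\theta_n$ the quadratic form $\bm y^T\bm R_\vartheta^{-1}\bm y/\tau$ equals $n$.
Rounding thus changes $\ell_n$ by $O(L/N)$, and eventually
\begin{equation}\label{eq:lik}
\ell_n(\theta_n)\ge\ell_n(\theta_0)-2.
\end{equation}

At points at least $\rho$ away from the design, Lemma~\ref{lem:analytic}(iii) gives $|s_n-\hat s_n|\le\hat s_n/10$ and $|\mu_n-\hat\mu_n|\le\hat s_n$.
At the other points both differences are at most $e_n$, by~\eqref{eq:near}.
The definition of $\EI_n$ gives $\hat\mu_n+z\hat s_n-M_n\le e_n/\{1-\Phi(z)\}$ for $z\ge0$.
Applying this with $1.1z+1$ in place of $z$, we find that eventually
\begin{equation}\label{eq:upper}
\mu_n+zs_n\le M_n+Ce^{z^2}e_n\quad\text{on $D$, for all }z\ge0.
\end{equation}

For $n<T$ define the size of step $n$ as
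\[
\eta_n=s_n(x_{n+1})+\{\mu_n(x_{n+1})-M_n\}_+ .
\]
If $\hat\mu_n(x)=M_n-t\hat s_n(x)$ with $t\ge0$, then $\EI_n(x)\le\hat s_n(x)e^{-t^2/2}$.
At $x_{n+1}$ this forces $t\lesssim L^{1/2}$.
Together with~\eqref{eq:trivial} and~\eqref{eq:near}, this shows that eventually
\begin{equation}\label{eq:chosen}
e_n\lesssim\eta_n\lesssim(N\tau_n)^{1/2},\qquad \mu_n(x_{n+1})\ge M_n-L\eta_n .
\end{equation}

\subsubsection{The data are typical for the estimate}\label{sec:transfer}

We use the following principle.
\begin{quote}
If $E_{n,\theta}\in\cF_n$ is overwhelming under $\PP_\theta$, for $n\le N$ and $\theta\in\Theta_L$, then $E_{n,\theta_n}$ holds eventually.
\end{quote}
This is the change of measure familiar from consistency proofs since \citet{Schwartz}.
The same algorithm is run under every $\PP_\theta$, so the likelihood ratio on $\cF_n$ is $\exp\{\ell_n(\theta)-\ell_n(\theta_0)\}$, and
\[
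\PP_{\theta_0}\big[E_{n,\theta}^c\cap\{\ell_n(\theta)\ge\ell_n(\theta_0)-2\}\big]\le e^2\,\PP_\theta(E_{n,\theta}^c).
\]
The right side is summable over $n$, $\theta$ and $L$.
The principle follows from~\eqref{eq:lik} and the Borel--Cantelli lemma.

Applied to Lemma~\ref{lem:posterior}(i), it shows that eventually
\begin{gather}
\|\mu_n\|_{\nu_n}\le\tau_n^{1/2}\log L,\label{eq:regular}\\
|y_i-\mu_{t,\vartheta_n}(x_i)|\le Ls_{t,\theta_n}(x_i)+\tau_n^{1/2}\exp(-L^{3/2}),\quad t<i\le n.\label{eq:past}
\end{gather}
If an event concerning $f$ is overwhelming, then by Markov's inequality it is overwhelming that its posterior probability is at least $0.9$.
Call a function $g$ \emph{typical} at time $n$ if $|g-\mu_n|\le Ls_n+e_n$ on $D$ and, for all $u\ge e_n$, the set $\{g\ge\max_Dg-u\}$ is covered by $L^C$ cells of side $h_n(u)$.
By Lemmas~\ref{lem:prior}(iii) and~\ref{lem:posterior}(i), typical functions eventually have $\Pi_n$-probability at least $0.9$.

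\subsubsection{Few cells are worth sampling}

Define the $\cF_n$-measurable sets
\[
\cC_n(u)=\{x\in D:\ s_n(x)\le u,\ \mu_n(x)\ge M_n-L^2u\}.
\]
We claim that there is a constant $C_1$ such that eventually, for all $u\ge e_n$,
\begin{equation}\label{eq:cover}
\cC_n(u)\text{ is covered by $L^{C_1}$ cells of side }h_n(u).
\end{equation}

Let $r$ be a median of $\max_Dg-M_n$ under $\Pi_n$.
There is a typical $g_0$ with $\max_Dg_0\le M_n+r$.
For $u\ge e_n$ it satisfies
\begin{equation}\label{eq:inclusion}
\cC_n(u)\subset\{g_0\ge\max_Dg_0-2L^2u-r\}.
\end{equation}
It therefore suffices to prove that $r\le L^Ke_n$ for some constant $K\ge3$.

Suppose that $r>L^Ke_n$.
With $\Pi_n$-probability at least $0.4$, $g$ is typical and $g(x)\ge M_n+r$ at some $x\in D$.
By~\eqref{eq:upper} with $z=0$, this point has $s_n(x)\ge r/(2L)$.
Let $u$ be the power of two with $u/2<s_n(x)\le u$.
Then $x\in\cC_n(u)$, and~\eqref{eq:upper} with $z^2=(K-1)\log L$ gives $g(x)-\mu_n(x)\ge zu/2$.

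There are $O(L)$ possible values of $u$, since $e_n\le u\lesssim\tau_n^{1/2}$.
For each of them $r\le2Lu$.
By~\eqref{eq:inclusion}, $\cC_n(u)$ is then covered by $L^C$ cells of side $h_n(u)$, with $C$ independent of $K$.
Lemma~\ref{lem:posterior}(ii), applied in each cell, yields $0.4\le L^{C-c(K-1)}$.
This is false for $K$ large, which proves~\eqref{eq:cover}.

\subsubsection{Counting the steps}\label{sec:count}

Fix a partition of $\RR^p$ into cubes of side $L^{-2}$.
The \emph{label} of a step $n\in[n_0,T)$ consists of the cube containing $\vartheta_n$ and of the integers $\lfloor\log_2\tau_n\rfloor$ and $\lfloor\log_2\eta_n\rfloor$.
It is $\cF_n$-measurable.
Eventually both integers lie in $[-L^2,L^2]$, and we consider only these $L^C$ labels.
We show that eventually each of them is carried by at most $L^C$ steps.

Fix a label, and call the steps that carry it the \emph{class}.
They have $\eta\le\eta_n<2\eta$ for a fixed power of two $\eta$.
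Say that $\theta\in\Theta_L$ \emph{matches} if it agrees with the first two entries of the label.
Let $\theta$ match and let $n$ be in the class.
By Lemmas~\ref{lem:prior}(i) and~\ref{lem:analytic}(iii), and by~\eqref{eq:near},
\begin{equation}\label{eq:match}
\begin{gathered}
s_{n,\theta}\lesssim s_n+\tau_n^{1/2}e^{-2L}\quad\text{on }D,\\
s_{n,\theta}(x_i)\asymp s_n(x_i)\ge\tau_n^{1/2}e^{-CL},\quad n<i\le T.
\end{gathered}
\end{equation}
With~\eqref{eq:past}, this shows that eventually, for steps $n<n'$ in the class,
\begin{equation}\label{eq:hindsight}
|y_i-\mu_{n,\vartheta_{n'}}(x_i)|\lesssim Ls_n(x_i),\quad n<i\le n'.
\end{equation}
Let $\vartheta^\circ\in\cT$ lie in the cube of the label.
By Lemma~\ref{lem:analytic}(i), the functions $\vartheta\mapsto y_i-\mu_{n,\vartheta}(x_i)$, $n<i\le T$, are holomorphic on $|\vartheta-\vartheta^\circ|\le L^{-3/2}$ and eventually bounded there by $e^{CL}$.
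We shall divide them only by numbers that are at least $e^{-CL}$, so that Lemma~\ref{lem:eluder} applies.

Put $k=L^{2p+4}$, $Z=(C_2\log L)^{1/2}$ and $G=L^{C_2+1}$, with $C_2\ge2$ chosen below.
Let $n_1$ be the first step of the class, and $n_{j+1}$ the first step $n>n_j$ of the class with $M_n\ge M_{n_j}+G\eta$.
These are stopping times, equal to infinity if there is no such step.
The steps of the class in $[n_j,n_{j+1})$ form the $j$th \emph{stage}.
If $n_{j+1}<\infty$, let $\xi_j$ be the first design point with value $M_{n_{j+1}}$.
Its index lies in $(n_j,n_{j+1}]$.

\paragraph{There are at most $k$ stages.}
Let $\theta$ match.
Call $j$ \emph{exceptional for $\theta$} if $n_{j+1}<\infty$ and, with $n=n_j$, there is a power of two $u\in[\tau_n^{1/2}e^{-2L},\tau_n^{1/2}e^L]$ such that~\eqref{eq:cover} holds and
\[
\xi_j\in\cC_n(u),\qquad |f(\xi_j)-\mu_{n,\vartheta}(\xi_j)|>Zu/4.
\]
This event is decided by time $n_{j+1}$, whereas the sets $\cC_n(u)$ are known at time $n_j$.
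On $\cC_n(u)$ we have $s_{n,\theta}\lesssim u$, by~\eqref{eq:match}.
Also $\tau^{1/2}h_n(u)^\nu\lesssim u$, because $|\nu-\nu_n|\le L^{-2}$ and $|\log h_n(u)|\lesssim L$.
Lemma~\ref{lem:posterior}(ii) and a union bound over cells and over $u$ give
\[
\PP_\theta(j\text{ is exceptional for }\theta\mid\cF_{n_j})\lesssim L^{C_1+1}e^{-cZ^2}.
\]
Choose $C_2$ so large that this probability is at most $1/(3k)$.
By successive conditioning, the $\PP_\theta$-probability that some $L$ indices $j\le k$ are all exceptional is at most $k^L(3k)^{-L}=3^{-L}$.

Let $E_{n,\theta}$ be the event that, for each label matched by $\theta$, fewer than $L$ indices $j\le k$ with $n_{j+1}\le n$ are exceptional for $\theta$.
It belongs to $\cF_n$ and is overwhelming under $\PP_\theta$.
By Section~\ref{sec:transfer}, eventually the following holds for every label and every $i\le k$ with $n_i<\infty$:
fewer than $L$ indices $j<i$ are exceptional for $\theta_{n_i}$.

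Now suppose that $n_{k+1}<\infty$.
For $j\le k$ and $n=n_j$, let $u_j$ be the smallest power of two that is at least $s_n(\xi_j)+e_n$.
It lies in the range allowed above.
Since $f(\xi_j)\ge M_n+G\eta$ and $e_n\lesssim\eta$, inequality~\eqref{eq:upper} with $z=Z$ gives
\[
f(\xi_j)-\mu_n(\xi_j)\ge Zs_n(\xi_j)+G\eta/2\ge Zu_j/2.
\]
If the left side exceeds $L^2u_j$, put $w_j=L^2u_j/2$.
Otherwise put $w_j=Zu_j/4$, and note that in this second case $\xi_j\in\cC_n(u_j)$.
Define
\[
F_j(\vartheta)=\{f(\xi_j)-\mu_{n_j,\vartheta}(\xi_j)\}/w_j .
\]
In both cases $F_j(\vartheta_{n_j})\ge2$.
Let $j<i\le k$.
In the first case $|F_j(\vartheta_{n_i})|\le1$, by~\eqref{eq:hindsight}.
In the second case, by~\eqref{eq:cover}, the same bound holds unless $j$ is exceptional for $\theta_{n_i}$.
This contradicts Lemma~\ref{lem:eluder}.

\paragraph{Few steps are badly predicted.}
Call a step of the class \emph{bad} if $|y_{n+1}-\mu_n(x_{n+1})|>L^2s_n(x_{n+1})$.
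For the bad steps consider the functions
\[
\vartheta\mapsto2\{y_{n+1}-\mu_{n,\vartheta}(x_{n+1})\}/\{L^2s_n(x_{n+1})\}.
\]
Each has modulus at least $2$ at its own $\vartheta_n$.
By~\eqref{eq:hindsight}, it has modulus at most $1$ at the parameters of the later bad steps.
By Lemma~\ref{lem:eluder} there are fewer than $k$ bad steps.

\paragraph{Each stage is short.}
Consider the steps of one stage that are not bad.
If $s_n(x_{n+1})<\eta/L^3$, then $\mu_n(x_{n+1})\ge M_n+\eta-\eta/L^3$, and so $y_{n+1}\ge M_n+\eta/2$.
A stage contains at most $2G+1$ such steps.

The remaining steps have $s_n(x_{n+1})\ge\eta/L^3$.
By~\eqref{eq:chosen} they also have $y_{n+1}\ge M_n-3L^2\eta$.
Let $t$ be the last step of the stage.
For $n<t$ we get $\mu_t(x_{n+1})=y_{n+1}\ge M_t-2G\eta$ and $s_t(x_{n+1})=0$, so that $x_{n+1}\in\cC_t(G\eta)$.
By~\eqref{eq:cover} and subdivision, these points lie in $L^C$ cells of side $h_t(\eta/L^5)$.

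Suppose that one such cell $Q$ contains $L$ of them.
Let $\bm K$ be the matrix of $k_{(1,\vartheta_t)}$ on these $L$ points, and put $\bar\eta=\eta/\tau_t^{1/2}\gtrsim e^{-L}$.
The determinant of $\bm K$ is a product of conditional variances, and conditioning on fewer points increases them.
By~\eqref{eq:match}, $\det\bm K\ge(c\bar\eta^2/L^6)^L$.
On the other hand, $I_Qf$ has rank at most $P=\dim\cP$.
By the min-max principle and Lemma~\ref{lem:prior}(ii), all but $P$ eigenvalues of $\bm K$ are at most $CL\bar\eta^2/L^{10}$, and the others are at most $CL$.
The two bounds give $(cL^3)^L\le(L^{10}/\bar\eta^2)^P\le e^{CL}$, which is false for large $L$.
So each cell holds fewer than $L$ of the points, and a stage has at most $L^C$ steps that are not bad.

\medskip
Summing over stages and labels, eventually $T\le n_0+L^{C_3}$, with $C_3$ independent of $A$.
We now fix $A>C_3$, and obtain $T<N$ eventually.

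\subsubsection{The fill distance}

Since $T<N$, we have $e_T=\hat\tau_T^{1/2}e^{-L}$.
Taking $z^2=L/2$ in~\eqref{eq:upper},
\begin{equation}\label{eq:final}
\mu_T+(L/2)^{1/2}s_T\le M_T+C\tau_T^{1/2}e^{-L/2}\quad\text{on }D.
\end{equation}
By Lemma~\ref{lem:prior}(i),
\begin{equation}\label{eq:gap}
s_T(x)\gtrsim\tau_T^{1/2}\min_{i\le T}|x-x_i|^{\nu_T}.
\end{equation}
As $M_T$ is a value of $\mu_T$, \eqref{eq:regular} gives $M_T-\mu_T\le2\tau_T^{1/2}\log L$.
The scale cancels, and $\delta_T^{\nu_T}\lesssim L^{-1/2}\log L$.
Since $T(2\delta_T)^d\ge1$, eventually
\begin{equation}\label{eq:T}
\delta_T\le L^{-1/(3\nu_+)},\qquad 2^{-d}L^{d/(3\nu_+)}\le T<L^A.
\end{equation}
For given $n$ take $L=\lfloor n^{1/A}\rfloor$.
Then $\delta_n\le\delta_T\le n^{-c}$.
Finally, $r_n\le\|f\|_{C^b}\,\delta_n^b$. \qed

\subsection{Proof of Theorem~\ref{th:estimates}}\label{sec:proof2}

For large $n$ take $L=\lceil n^{4\nu_+}\rceil$.
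Then $n\le T$ by~\eqref{eq:T}, and $\delta_n\le L^{-c_0}$ for some $c_0>0$ by Theorem~\ref{th:design}.
We compare quadratic variations at two scales, as in \citet{Istas}.

Let $\Delta_h^m$ be the $m$th forward difference with step $h$ in the first coordinate.
Let $U_h(g)$ be the average of $\{\Delta_h^mg(x)\}^2$ over $x\in h\mathbb Z^d\cap[0,1/2]^d$.
By~\eqref{eq:kernel} and the choice of $m$,
\begin{equation}\label{eq:V}
\begin{aligned}
V_h(\theta)=\EE_\theta U_h(f)
&=\tau h^{2\nu}\int\frac{|2\sin(\xi_1/2)|^{2m}}{(h^2+\xi^TB\xi)^{\nu+d/2}}\,d\xi\\
&=\tau h^{2\nu}v(\vartheta)\{1+O(h^2)\},
\end{aligned}
\end{equation}
where $v(\vartheta)\asymp1$.
The $2\pi$-periodisation of the integrand is bounded.
Hence the covariance matrix of the differences has norm at most $CV_h(\theta)$.
So $U_h(f)/V_h(\theta)$ is a convex combination of independent $\chi_1^2$ variables with weights at most $Ch^d$.

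Put $h_0=L^{-bc_0/(2\nu_+)}$.
By Bernstein's inequality and Lemma~\ref{lem:prior}(ii), it is overwhelming under $\PP_\theta$ that
\begin{equation}\label{eq:qv}
\|f\|_{C^b}\le\tau^{1/2}\log L,\qquad |U_h(f)/V_h(\theta)-1|\le h^{d/4},\quad h\in\{h_0,h_0/2\}.
\end{equation}
Thus $f$ eventually satisfies~\eqref{eq:qv} with $\theta=\theta_0$.
By Section~\ref{sec:transfer}, there is eventually also a function $g$, drawn from $\Pi_n$, that satisfies~\eqref{eq:qv} with $\theta=\theta_n$ and agrees with $f$ on the design.
For both values of $h$,
\begin{align*}
|U_h(f)^{1/2}-U_h(g)^{1/2}|&\lesssim\sup_D|f-g|\le(\tau_0^{1/2}+\tau_n^{1/2})\,\delta_n^b\log L\\
&\lesssim\{V_h(\theta_0)^{1/2}+V_h(\theta_n)^{1/2}\}L^{-bc_0/2}\log L.
\end{align*}
It follows that $V_h(\theta_n)/V_h(\theta_0)=1+O(L^{-c})$ for both values.
Dividing one relation by the other and using~\eqref{eq:V} gives $4^{\nu_n-\nu_0}=1+O(L^{-c})$.
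Then $h_0^{\nu_n-\nu_0}\to1$, and either relation gives $\tau_n\asymp\tau_0$.
Since $\theta_n$ is within $N^{-2}$ of $\hat\theta_n$, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{th:rate}}\label{sec:proof3}

Assume that $x^*$ is interior.
From here on, multiplicative constants may depend on $\theta_0$ and on the path $f$.
We work at time $T$ and write $\mu$, $s$, $\nu$ and $M$ for $\mu_T$, $s_T$, $\nu_T$ and $M_T$.
By Theorem~\ref{th:estimates} and~\eqref{eq:T}, there is $a\in(0,1/8]$, depending only on $d$ and $\cT$, such that eventually
\begin{equation}\label{eq:close}
|\nu-\nu_0|\le L^{-a},\qquad\tau_T\asymp1.
\end{equation}
It suffices to show that eventually $r_T\le\exp(-L^{a/2})$, because $r_n\le r_T$ for $L=\lfloor n^{1/A}\rfloor$.

\subsubsection{The case $\nu_0\le2$}

Let $Q_h$ be the cube of side $h$ centred at $x^*$, and fix $h_1$ with $Q_{h_1}\subset D$.
We use the norming set argument of \citet{Jetter}.
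By Markov's inequality for derivatives of polynomials, there is a constant $\gamma>0$ with the following property.
If every point of $Q_h$ is within $\gamma h$ of a set $X\subset Q_h$, then $\sup_{Q_h}|P|\le2\sup_X|P|$ for all $P\in\cP$.
Call $Q_h$ \emph{filled} if the design points in $Q_h$ form such a set $X$.
By~\eqref{eq:T}, $Q_{h_1}$ is eventually filled.

Suppose that $Q_h$ is filled and that $\exp(-L^a)\le h\le h_1$.
Then $h^\nu\asymp h^{\nu_0}$, by~\eqref{eq:close}.
The function $f-\mu$ vanishes on the design.
Using~\eqref{eq:regular} and $\|f\|_{\nu_0}<\infty$, we obtain
\begin{equation}\label{eq:local}
\sup_{Q_h}|f-\mu|\le3\dist_{Q_h}(f-\mu)\lesssim L^{2a}h^{\nu_0}.
\end{equation}
For $x^*+v\in Q_h$, the two numbers $f(x^*)-f(x^*\pm v)$ are non-negative, and their sum is minus a second difference.
Hence $f(x^*)-f\lesssim L^ah^{\nu_0}$ on $Q_h$.
Since $M\le f(x^*)$, it follows that $M-\mu\le CL^{2a}h^{\nu_0}$ on $Q_h$.
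By~\eqref{eq:final} and~\eqref{eq:gap},
\[
\min_{i\le T}|x-x_i|^\nu\lesssim L^{-1/4}h^\nu,\quad x\in Q_h .
\]
So every point of $Q_h$ is within $o(1)h$ of the design, uniformly in $h$.
Applying this to the points of $Q_{h/2}$ at distance at least $o(1)h$ from its boundary shows that $Q_{h/2}$ is filled.

By induction, \eqref{eq:local} holds for some $h\le2\exp(-L^a)$.
Evaluating it at $x^*$ and using~\eqref{eq:final},
\[
r_T=f(x^*)-M\lesssim L^{2a}\exp(-\nu_0L^a)+e^{-L/2}.
\]

\subsubsection{The case $\nu_0>2$}

We first prove the crude bound
\begin{equation}\label{eq:crude}
|f-\mu|\le e^{o(L)}(s+e^{-L})\quad\text{on }D.
\end{equation}
Within distance $\rho$ of the design it follows from the H\"older continuity of $f$ and from~\eqref{eq:regular}.
For any other $x$, let $\bm f$ be the vector of values of $f$ on the separated set $x_1,\dots,x_T,x$.
Write $f(x)-\mu(x)=w^T\bm f$, so that $\tau_T\,w^T\bm K_{\vartheta_T}w=s(x)^2$.
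With $\vartheta_0=(\nu_0,B_0)$,
\[
|w^T\bm f|^2\le(w^T\bm K_{\vartheta_0}w)\,(\bm f^T\bm K_{\vartheta_0}^{-1}\bm f).
\]
The first factor is at most $e^{o(L)}s(x)^2$, by Lemma~\ref{lem:analytic}(ii) and~\eqref{eq:close}.
The second is $\tau_0$ times the sum of $T+1$ squared standardised prediction errors under $\theta_0$.
By~\eqref{eq:band} with $\theta=\theta_0$, and since the standard deviations are at least $e^{-CL}$, each term is eventually at most $4L^2$.
This proves~\eqref{eq:crude}.

Let $\hat x$ be a design point with $f(\hat x)=\mu(\hat x)=M$.
By Theorem~\ref{th:design} and uniqueness of the maximiser, $\hat x\to x^*$ as $L\to\infty$.
Let $|v|=e^{-L/4}$, so that $\hat x\pm v\in D$.
Eventually $\nu>2$, and~\eqref{eq:regular} gives
\[
|\mu(\hat x+v)+\mu(\hat x-v)-2M|\lesssim L^2e^{-L/2}.
\]
By~\eqref{eq:final}, $\mu\le M+Ce^{-L/2}$ on $D$.
Hence $|\mu(\hat x+v)-M|\lesssim L^2e^{-L/2}$, and~\eqref{eq:final} yields the same bound for $s(\hat x+v)$.
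From~\eqref{eq:crude} we get $|f(\hat x+v)-f(\hat x)|\le e^{-L/2+o(L)}$.
The path $f$ is twice continuously differentiable, so Taylor's formula gives $|\nabla f(\hat x)|\le e^{-L/4+o(L)}$.

A centred Gaussian field on a cube almost surely has no degenerate critical point if its first and second partial derivatives have a non-degenerate joint law at each point, and the second ones are H\"older continuous in mean square \citep[Corollary~11.3.2]{Adler}.
Both conditions hold here, because $S_{\vartheta_0}>0$ and $\nu_0>2$.
The Hessian of $f$ at $x^*$ is therefore negative definite, and $f$ is concave near $x^*$.
We conclude that
\[
r_T=f(x^*)-f(\hat x)\le\nabla f(\hat x)^T(x^*-\hat x)\le e^{-L/4+o(L)},
\]
which completes the proof. \qed

\end{document}
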